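\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all,cmtip]{xy}
\usepackage{a4wide}
\usepackage{hyperref}

\newcommand{\Db}{\mathrm{D}^{\mathrm b}}
\newcommand{\IC}{\mathbb C}
\newcommand{\IP}{\mathbb P}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\fa}{\mathfrak a}
\newcommand{\wE}{\widetilde E}
\newcommand{\wS}{\widetilde S}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bl}{Bl}
\renewcommand{\theenumi}{\roman{enumi}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{theoremD}{Theorem D}

\begin{document}

\title{A derived Torelli theorem for Hilbert squares}
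\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Derived equivalent surfaces have derived equivalent Hilbert schemes of points. We show that the opposite happens in higher dimension: a non-uniruled smooth projective variety of dimension at least three without global vector fields is determined up to isomorphism by the derived category of its Hilbert square. This applies to all strict Calabi--Yau manifolds, hyperk\"ahler varieties and varieties of general type in these dimensions.

Abelian varieties of dimension at least three are also told apart in this way. On the other hand, examples in every dimension at least three show that the assumption on vector fields cannot be dropped.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A smooth projective variety with ample or anti-ample canonical bundle can be recovered from its derived category \cite{BO}. Without such positivity this fails, as dual abelian varieties \cite{Muk}, threefold flops \cite{Bri2} and the Pfaffian--Grassmannian threefolds \cite{BC} show. One would like to know how these coincidences behave under geometric constructions. For the Hilbert schemes of points $X^{[k]}$ there are two basic questions.
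\begin{itemize}
\item Does $\Db(X)\cong\Db(Y)$ imply $\Db(X^{[k]})\cong\Db(Y^{[k]})$?
\item What does an equivalence $\Db(X^{[k]})\cong\Db(Y^{[k]})$ say about $X$ and $Y$?
\end{itemize}
For surfaces, Ploog answered the first question in the affirmative \cite{Plo}. The converse holds for K3 surfaces by work of Beckmann \cite{Bec}, and reconstruction results for surfaces with positive or negative canonical bundle are due to Belmans, Oberdieck and Rennemo \cite{BOR}.

In dimension $n\ge3$, the \emph{Hilbert square} $X^{[2]}$ is still smooth, and the known results point in the same direction. By \cite[Thm.~B]{KPS}, the category $\Db(X^{[2]})$ has a semi-orthogonal decomposition into the equivariant category $\Db_{\mathfrak S_2}(X\times X)$ and $n-2$ copies of $\Db(X)$. Each of these pieces depends only on $\Db(X)$; see \cite{Plo}, \cite{KS}, and \cite{Ste} for the analogous statement about Kummer stacks. We are not aware of an earlier answer to either question for $n\ge 3$. The more special problem of recovering $X$ from the isomorphism class of a Hilbert scheme of points is studied in \cite{BSV}.

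Our main result says that the derived category of the Hilbert square remembers much more than its pieces do.

\begin{theoremA}[= Theorem \ref{thm:main}]
Let $X$ be a non-uniruled smooth projective variety of dimension $n\ge3$ with $H^0(X,T_X)=0$. Then, for every smooth projective variety $Y$,
\[
\Db(X^{[2]})\cong\Db(Y^{[2]})\quad\Longleftrightarrow\quad X\cong Y\,.
\]
\end{theoremA}

In particular, two non-isomorphic strict Calabi--Yau threefolds never have derived equivalent Hilbert squares, not even if they differ by a single flop. The theorem is the combination of two statements of independent interest.

\begin{theoremB}[= Theorem \ref{thm:DK}]
For $X$ as in Theorem A, every smooth projective variety derived equivalent to $X^{[2]}$ is K-equivalent to $X^{[2]}$.
\end{theoremB}

\begin{theoremC}[= Theorem \ref{thm:K}]
Let $X$ and $Y$ be smooth projective varieties of dimension $n\ge3$, with $X$ non-uniruled. If $X^{[2]}$ and $Y^{[2]}$ are K-equivalent, then $X\cong Y$.
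\end{theoremC}

Kawamata showed that derived equivalence implies K-equivalence if the canonical or the anticanonical bundle is big \cite{Kaw}. In Theorem B the Kodaira dimension may be zero. As in \cite{Kaw} and \cite{Tod}, we start from the support of the Fourier--Mukai kernel. If it does not produce a K-equivalence, Campana's quotient theorem yields a fibration on an open subset of $X^{[2]}$ such that the canonical class is numerically trivial on the fibres and on all their limits. For $n\ge3$, the Hilbert--Chow divisor has positive discrepancy, and we show that this forces the fibres to come from an action of an abelian variety on $X$. For Theorem C, we restrict the canonical class to the Hilbert--Chow divisor $\IP(T_Y)$, where it detects the tangent directions of rational curves.

In the final section, we turn to varieties with vector fields.

\begin{theoremD}[= Proposition \ref{prop:abelian} and Theorem \ref{thm:example}]
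Let $n\ge3$.
\begin{enumerate}
\item Abelian varieties of dimension $n$ with derived equivalent Hilbert squares are isomorphic.
\item There are non-isomorphic smooth projective $n$-folds with nef canonical bundle and derived equivalent Hilbert squares.
\end{enumerate}
\end{theoremD}

Part (i) gives a negative answer to the first question in every dimension $n\ge3$; see Corollary \ref{cor:ploog}. Part (ii) shows that Theorem A is false without the assumption on vector fields. We do not treat uniruled varieties, for which the second question remains open.

\medskip\noindent
\textbf{Conventions.}
The ground field is $\IC$, and equivalences are exact and $\IC$-linear. Varieties are irreducible, and a \emph{curve} is a projective variety of dimension one. We write $\IP(V)$ for the bundle of lines in a vector bundle $V$, and $\equiv$ for numerical equivalence.

\section{Preliminaries}

\subsection{K-equivalence}
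A birational map $M\dashrightarrow M'$ of smooth projective varieties is a \emph{K-equivalence} if the pullbacks of $K_M$ and $K_{M'}$ to the closure of its graph are numerically equivalent. By the negativity lemma, this agrees with the definition in \cite{Kaw}.

\begin{lemma}\label{lem:neg}
Let $\alpha\colon W\to M$ and $\beta\colon W\to M'$ be birational morphisms of smooth projective varieties. Assume that $\beta^*K_{M'}\cdot C=0$ for every curve $C$ contracted by $\alpha$. Then every $\alpha$-exceptional divisor is $\beta$-exceptional. In particular, a K-equivalence is an isomorphism in codimension one.
\end{lemma}

\begin{proof}
Write $K_W=\alpha^*K_M+R_\alpha=\beta^*K_{M'}+R_\beta$. The divisors $R_\alpha$ and $R_\beta$ are effective, and their components are exactly the exceptional divisors of $\alpha$ and $\beta$, respectively. The difference $R_\beta-R_\alpha$ is numerically trivial over $M$, and its pushforward to $M$ is effective. Hence $R_\beta\ge R_\alpha$ by the negativity lemma \cite[Lem.~3.39]{KM}.
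\end{proof}

\subsection{Supports of Fourier--Mukai kernels}\label{sub:support}
Let $\Phi\colon\Db(M)\to\Db(M')$ be an equivalence, where $M$ and $M'$ are smooth projective varieties. Then $\dim M=\dim M'$, and $\Phi$ is a Fourier--Mukai transform. Let $Z\subset M\times M'$ be the support of its kernel, with projections $p\colon Z\to M$ and $q\colon Z\to M'$. For $y\in M'$, the set $Z_y:=p(q^{-1}(y))$ is the support of $\Phi^{-1}(\cO_y)$. We use the following facts from \cite[Lem.~4.5 and Sect.~6.1]{Huy}.

\begin{lemma}\label{lem:support}\leavevmode
\begin{enumerate}
\item The maps $p$ and $q$ are surjective with connected fibres.
\item We have $p^*K_M\cdot C=q^*K_{M'}\cdot C$ for every curve $C\subset Z$.
\item If some $Z_y$ is a single point, then $Z$ contains the graph of a birational map $M\dashrightarrow M'$. By \textup{(ii)}, this map is a K-equivalence.
\end{enumerate}
\end{lemma}

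We call a closed subset $S\subset M$ \emph{null} if $K_M\cdot C=0$ for every curve $C\subset S$.

\begin{lemma}\label{lem:null}
If $S\subset M$ is null, then so is $q(p^{-1}(S))\subset M'$. The same holds with the roles of $M$ and $M'$ exchanged.
\end{lemma}

\begin{proof}
Every curve in $q(p^{-1}(S))$ is the image of a curve $C\subset p^{-1}(S)$. For this curve, we have $q^*K_{M'}\cdot C=p^*K_M\cdot C=0$.
\end{proof}

\subsection{A fibration attached to an equivalence}
We recall Campana's quotient theorem \cite{Cam}; see also \cite[Thm.~IV.4.16]{Kol}. Consider a family of one-cycles covering a normal projective variety $M$, parametrised by a projective variety and with irreducible general member. Call two points equivalent if they can be joined by a connected chain of members of the family. Then there is a dense open subset $U\subset M$ and a proper morphism $U\to T$ whose fibres are equivalence classes.

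For $R\subset M\times M$ and $m\in M$, we write $R(m):=\{m_1\in M\mid (m,m_1)\in R\}$.

\begin{proposition}\label{prop:fibration}
Let $M$ and $M'$ be derived equivalent but not K-equivalent. Then there are a dense open subset $U\subset M$, a smooth proper morphism $U\to T$ with connected fibres of positive dimension, and a closed subset $R\subset M\times M$ such that
\begin{enumerate}
\item $U\times_TU\subset R$;
\item $R(m)$ is null for every $m\in M$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:support}, the sets $Z_y$ cover $M$, are connected, and none of them is a point. So every point of $M$ lies on a curve contained in some $Z_y$. Being contained in some $Z_y$ is a closed condition on one-cycles, and the Chow scheme has countably many components. Hence there is a family as in Campana's theorem each of whose members is contained in some $Z_y$. Let $U\to T$ be its quotient. The fibres are connected and of positive dimension. After shrinking $T$, both $T$ and the morphism are smooth, so that $U\times_TU$ is irreducible.

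Let $R_1$ be the set of pairs of points which lie in a common $Z_y$, and let $R_j$ be the $j$-fold composition of this relation. The sets $R_j$ are closed by properness, and every $R_j(m)$ is null by repeated use of Lemma \ref{lem:null}. The variety $U\times_TU$ is contained in $\bigcup_jR_j$, hence in a single $R_j$. We take this as $R$.
\end{proof}

It will be important that (ii) holds for all $m\in M$, including the points outside of $U$.

\section{The geometric setup}\label{sec:setup}

Let $X$ be a smooth projective variety of dimension $n\ge3$, and put $M:=X^{[2]}$. We have the diagram
\[
\xymatrix@C=3.5em{
\wE=\IP(T_X)\ar@{^{(}->}[r]\ar[d]_\nu & B=\Bl_\Delta(X\times X)\ar[r]^-{c}\ar[d]^{(p_1,p_2)} & M\\
X\ar@{^{(}->}[r]^-\Delta & X\times X
}
\]
where $c$ is the quotient by the involution exchanging the factors. It is ramified along $\wE$, and maps $\wE$ isomorphically onto the Hilbert--Chow divisor $E\subset M$. We identify $B\setminus\wE$ with $(X\times X)\setminus\Delta$, and write $\{x,x'\}\in M$ for the image of a pair of distinct points. Set $K_i:=p_i^*K_X$, and let $\xi$ be the class of $\cO_\nu(1)$.

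\begin{lemma}\label{lem:canonical}
We have $c^*K_M=K_1+K_2+(n-2)\wE$ and $K_M|_E=2\nu^*K_X-(n-2)\xi$. In particular, $K_M$ is negative on the lines in the fibres of $E\to X$.
\end{lemma}

\begin{proof}
Compare $K_B=K_1+K_2+(n-1)\wE$ with $K_B=c^*K_M+\wE$, and use $\wE|_{\wE}=-\xi$.
\end{proof}

By \cite{BDPP}, a smooth projective variety is non-uniruled if and only if its canonical class is pseudo-effective. If $X$ has this property, then so does $M$, by the lemma.

\begin{lemma}\label{lem:divisors}
Let $X$ be non-uniruled, and let $D\subset M$ be a prime divisor whose general point lies on a curve of negative $K_M$-degree. Then there is a prime divisor $V\subset B$ such that $c\colon V\to D$ is birational, and $p_2\colon V\to X$ is flat of relative dimension $n-1$ with irreducible general fibre.
\end{lemma}

\begin{proof}
If $D=E$, take $V=\wE$. Otherwise, let $\{x,x'\}$ be a general point of $D$. There is a curve $C\subset B$ through $(x,x')$ with $c^*K_M\cdot C<0$. It satisfies $\wE\cdot C\ge0$, so $(K_1+K_2)\cdot C<0$. Hence $x$ or $x'$ lies on a curve of negative $K_X$-degree.

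Let $H$ be ample on $X$, and choose effective $\IQ$-divisors in the classes $K_X+\frac1jH$ for $j\ge1$. Every curve of negative $K_X$-degree is contained in one of their countably many components. It follows that $D$ is the image of the strict transform $V$ of $G\times X$, for one such component $G$. The map $V\to D$ is generically injective. The morphism $p_2\colon B\to X$ is smooth with irreducible fibres $\Bl_xX$, none of which is contained in the Cartier divisor $V$. Therefore $V\to X$ is flat. Its general fibre is $G$.
\end{proof}

\section{Proof of the main result}

We keep the notation of Section \ref{sec:setup} and assume throughout that $X$ is not uniruled.

\subsection{From derived equivalence to K-equivalence}

\begin{theorem}\label{thm:DK}
If $H^0(X,T_X)=0$, then every smooth projective variety derived equivalent to $M=X^{[2]}$ is K-equivalent to $M$.
\end{theorem}

Suppose that some variety is derived equivalent but not K-equivalent to $M$. We will construct a non-zero vector field on $X$.

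Pull the fibration of Proposition \ref{prop:fibration} back to $B$, take the Stein factorisation, and shrink the base. This gives a dense open subset $\Omega\subset B$ and a smooth projective morphism $\varphi\colon\Omega\to T$ onto a smooth affine variety, with connected fibres of dimension $d>0$, such that
\begin{equation}\label{eq:R}
(c(z),c(z'))\in R\qquad\text{whenever }\varphi(z)=\varphi(z')\,.
\end{equation}
In particular, $c^*K_M$ is numerically trivial on the fibres of $\varphi$. Fix an ample class $H$ on $B$.

\begin{lemma}\label{lem:degree}
For every fibre $L$ of $\varphi$, the classes $K_1$, $K_2$ and $\wE$ have degree zero on $H^{d-1}\cdot L$.
\end{lemma}

\begin{proof}
The degrees do not depend on the fibre. An effective divisor does not contain the general fibre, so every pseudo-effective class has non-negative degree on $H^{d-1}\cdot L$. The three classes are pseudo-effective, and their positive linear combination $c^*K_M$ has degree zero.
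\end{proof}

Thus the general fibre does not meet $\wE$. After shrinking $T$ once more, we may assume that $\Omega\subset (X\times X)\setminus\Delta$.

\begin{lemma}\label{lem:finite}
The projections $p_1$ and $p_2$ are finite on every fibre of $\varphi$.
\end{lemma}

\begin{proof}
By symmetry, it is enough to exclude that a fibre contains a curve $C\times\{x'\}$. In that case, $K_X\cdot C=0$ by Lemma \ref{lem:canonical}. For general $x''\in X$, the curve $C\times\{x''\}$ is still contained in $\Omega$. It is contracted by $\varphi$ because $T$ is affine. Fix $x\in C$. By \eqref{eq:R}, we have
\[
\bigl(\{x,x''\},\{x_1,x''\}\bigr)\in R
\]
for general $(x_1,x'')\in C\times X$. Since $R$ is closed, this holds whenever $x''\notin\{x,x_1\}$.

Now take $x''\in C\setminus\{x\}$, and let $\widetilde C\subset B$ be the strict transform of $C\times\{x''\}$. Then $c(\widetilde C)$ lies in the null set $R(\{x,x''\})$. But $\widetilde C$ meets $\wE$ without being contained in it, so
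\[
c^*K_M\cdot\widetilde C=K_X\cdot C+(n-2)\,\wE\cdot\widetilde C>0\,.
\]
This is a contradiction.
\end{proof}

Write $T_\Omega=T_1\oplus T_2$ with $T_i:=p_i^*T_X$.

\begin{lemma}\label{lem:trivial}
Let $L$ be a fibre of $\varphi$. Then $T_1|_L$ and $T_2|_L$ are trivial, both projections $L\to X$ are unramified, and $L$ is isomorphic to an abelian variety.
\end{lemma}

\begin{proof}
Consider the map from $T_1|_L$ to the normal bundle $N_L\cong\cO_L^{\oplus 2n-d}$. At each point, its kernel is the kernel of the differential of $p_2|_L$. By Lemma \ref{lem:finite}, the map is therefore generically injective. Composing with a suitable coordinate projection, we get a map $T_1|_L\to\cO_L^{\oplus n}$ whose determinant is a non-zero section of $K_1|_L$. By Lemma \ref{lem:degree}, this section has no zeros. So $T_1|_L$ is trivial and $p_2|_L$ is unramified. The same holds with the indices exchanged.

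Now $T_L$ is the kernel of a map of trivial bundles $T_\Omega|_L\to N_L$ on a projective variety, so it is trivial. Hence $L$ is an abelian variety.
\end{proof}

Let $X_i:=p_i(\Omega)$. These are dense open subsets of $X$. The maps $p_i\colon\Omega\to X_i$ are smooth, and their fibres are Zariski open in $X$, hence connected.

\begin{lemma}\label{lem:action}
There is an abelian variety $A$ acting on $X_1$ and on $X_2$ such that the diagonal action on $X_1\times X_2$ preserves $\Omega$, and its orbits in $\Omega$ are the fibres of $\varphi$.
\end{lemma}

\begin{proof}
We first work over a small analytic ball $T'\subset T$. By Lemma \ref{lem:trivial} and Grauert's theorem, each of $T_1$ and $T_2$ has a frame consisting of holomorphic vector fields on $\varphi^{-1}(T')$. Since the fibres are compact and connected, these fields descend to $T'$, and their local flows map fibres isomorphically onto fibres. The descended fields span the tangent bundle of $T'$. Hence, after shrinking the ball, $\varphi^{-1}(T')\cong A\times T'$ over $T'$, for an abelian variety $A$ which does not depend on $T'$. Every holomorphic vector field on $A\times T'$ is invariant under the translations by $A$. So these translations preserve the subbundles $T_1$ and $T_2$.

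The vector fields generating the translations form a local system $\fa$ of rank $d$ on $\Omega$. Indeed, two trivialisations differ by a constant automorphism of $A$ and a translation depending on the point of $T'$. Let $w=(w_1,w_2)$ be a local section of $\fa$. As its flow preserves $T_1$ and $T_2$, the component $w_i$ locally depends only on the $i$-th coordinate. Each map $w\mapsto w_i$ is injective at every point, because $p_i$ is unramified on the fibres of $\varphi$. Consequently, $\fa$ has trivial monodromy along all fibres of $p_1$ and of $p_2$. Since $p_2\colon\Omega\to X_2$ is a submersion with connected fibres, $\fa$ is the pullback of a local system on $X_2$. Restricting to a fibre of $p_1$, we see that the latter is trivial on a dense Zariski open subset of $X_2$, hence trivial. So $\fa$ is trivial.

As $\pi_1(\Omega)\to\pi_1(T)$ is surjective, the projective abelian scheme $\Aut^0(\Omega/T)$ has trivial monodromy. All its fibres are isomorphic to $A$, so it is the constant abelian scheme $A\times T$. Thus $A$ acts algebraically on $\Omega$, with the fibres of $\varphi$ as orbits. The action preserves $T_1$ and $T_2$, so it permutes the fibres of each $p_i$. Therefore it descends to $X_1$ and to $X_2$.
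\end{proof}

For $a\in A$, let $\mu_a\colon X\dashrightarrow X$ be the birational map given by the action on $X_1$.

\begin{lemma}\label{lem:small}
None of the maps $\mu_a$ contracts a divisor.
\end{lemma}

\begin{proof}
Let $W$ be a resolution of the closure of the graph of $\mu_a$ which is an isomorphism over $X_1$. Denote the projections by $\alpha,\beta\colon W\to X$, so that $\beta=\mu_a\circ\alpha$. Let $C\subset W$ be a curve contracted by $\alpha$ to a point $x$. Then $x$ and $\beta(C)$ lie in $X\setminus X_1$.

Choose $x'\in X_2$ such that both $x'$ and its translate $ax'\in X_2$ lie in $X_1$. By Lemma \ref{lem:action} and \eqref{eq:R}, we have
\[
\bigl(\{\alpha(w),x'\},\{\beta(w),ax'\}\bigr)\in R
\]
for general $w\in W$. Since $R$ is closed, this holds wherever the expression is defined, and in particular for $w\in C$. So the map $C\to M\setminus E$ given by $w\mapsto\{\beta(w),ax'\}$ takes values in the null set $R(\{x,x'\})$. By Lemma \ref{lem:canonical}, this means $\beta^*K_X\cdot C=0$. Now Lemma \ref{lem:neg} shows that $\mu_a^{-1}=\mu_{-a}$ contracts no divisor. This holds for every $a\in A$.
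\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:DK}]
Let $v\ne0$ be a translation invariant vector field on $A$, and let $v_X$ be the induced vector field on $X_1$. It is non-zero by Lemma \ref{lem:trivial}. Let $D\subset X$ be a prime divisor. The action $\mu\colon A\times X\dashrightarrow X$ is defined at the general point of $A\times D$. So we can choose $a\in A$ such that $\mu$ is defined at $(a,x_0)$ for general $x_0\in D$. By Lemma \ref{lem:small}, the map $\mu_a$ is a local isomorphism at $x_0$. For $x\in X_1$, we have
\[
v_X(x)=(d\mu_a)_x^{-1}\bigl(d\mu_{(a,x)}(v,0)\bigr)\,,
\]
and the right-hand side is regular near $x_0$. Hence $v_X$ has no pole along any divisor. It extends to a non-zero vector field on $X$, contrary to the assumption.
\end{proof}

\subsection{From K-equivalence to isomorphism}

\begin{theorem}\label{thm:K}
Let $Y$ be a smooth projective variety such that $M=X^{[2]}$ and $M'=Y^{[2]}$ are K-equivalent. Then $X\cong Y$.
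\end{theorem}

\begin{proof}
The variety $M'$ is birational to $M$, so it is not uniruled, and neither is $Y$. The situation is therefore symmetric, and it suffices to construct a birational morphism $X\to Y$. Indeed, there is then also a birational morphism $Y\to X$. So the Picard numbers agree, and both morphisms are isomorphisms.

\smallskip
\emph{Step 1: a birational map.}
Let $E'=\IP(T_Y)\subset M'$ be the Hilbert--Chow divisor. By Lemma \ref{lem:neg}, it corresponds to a prime divisor $D\subset M$. The strict transforms of general lines in the fibres of $E'\to Y$ have negative $K_M$-degree, by K-equivalence and Lemma \ref{lem:canonical}. So Lemma \ref{lem:divisors} provides a flat morphism $V\to X$ together with a birational map $V\to D\dashrightarrow E'$.

A very general point of $X$ lies on no rational curve. Hence the composition $E'\dashrightarrow V\to X$ contracts the general fibre of $E'\to Y$, and it factors through a dominant rational map $Y\dashrightarrow X$. This map is birational, because $\dim Y=\dim X$ and the general fibre of $V\to X$ is irreducible. Let $h\colon X\dashrightarrow Y$ be its inverse.

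Suppose that $h$ is not a morphism. Resolve it by a shortest possible sequence $\alpha\colon W\to X$ of blow-ups with smooth centres, and put $\beta:=h\circ\alpha\colon W\to Y$. Then some line $C\cong\IP^1$ in a fibre of the last blow-up is not contracted by $\beta$. Put $x:=\alpha(C)$, and let $V_x$ be the fibre of $V$ over $x$.

\smallskip
\emph{Step 2: comparison of the canonical classes.}
Consider
\[
V_W:=W\times_XV\qquad\text{and}\qquad P:=W\times_YE'=\IP(\beta^*T_Y)\,.
\]
The scheme $V_W$ is flat over $W$ with irreducible generic fibre, so it is irreducible. It is birational to $P$ over $W$. Let $\Gamma\subset V_W\times_WP$ be the closure of the graph; it surjects onto $V_W$ and onto $P$.

Let $N$ be the pullback of $-K_M$ to $V$, and let $N'$ be the pullback of $-K_{M'}$ to $P$. Writing $\xi$ for the tautological class on $P$, Lemma \ref{lem:canonical} gives
\[
N'=(n-2)\xi-2\beta^*K_Y\,.
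\]
The image of $\Gamma$ in $M\times M'$ lies in the closure of the graph of the K-equivalence. Therefore
\begin{equation}\label{eq:NN}
N\equiv N'\quad\text{on }\Gamma\,.
\end{equation}
It follows that $N$ is nef on $V_x$. Indeed, let $\gamma\subset V_x$ be a curve and let $w\in C$. Then $\{w\}\times\gamma\subset V_W$ is the image of a curve in $\Gamma$ lying over $w$, and $N'$ is ample on the fibre of $P$ over $w$.

\smallskip
\emph{Step 3: the contradiction.}
Let $P_C:=\IP(\beta^*T_Y|_C)\subset P$, a variety of dimension $n$. Choose a subvariety $\Gamma_C\subset\Gamma$ which maps generically finitely onto $P_C$. Its image in $V$ lies in $V_x$, which has dimension $n-1$ and on which $N$ is nef. By \eqref{eq:NN}, the class $N'|_{P_C}$ is nef and its top self-intersection vanishes.

Put $k:=\beta^*K_Y\cdot C$. Then $\xi^n\cdot P_C=k$, and so
\[
0=(N')^n\cdot P_C=(n-2)^nk-2n(n-2)^{n-1}k=-(n+2)(n-2)^{n-1}k\,.
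\]
Since $n\ge3$, we get $k=0$, and $\xi$ is nef on $P_C$. On the other hand, the differential $T_C\to\beta^*T_Y|_C$ is non-zero. Its saturation is a line subbundle of degree at least $2$, which defines a section of $P_C\to C$ on which $\xi$ has degree at most $-2$. This contradiction shows that $h$ is a morphism.
\end{proof}

Theorems \ref{thm:DK} and \ref{thm:K} together give the main result.

\begin{theorem}\label{thm:main}
Let $X$ be a non-uniruled smooth projective variety of dimension $n\ge3$ with $H^0(X,T_X)=0$, and let $Y$ be a smooth projective variety. If $\Db(X^{[2]})\cong\Db(Y^{[2]})$, then $X\cong Y$. \qed
\end{theorem}

\section{Varieties with vector fields}

\subsection{Abelian varieties}

\begin{proposition}\label{prop:abelian}
Let $A$ and $A'$ be abelian varieties of dimension $n\ge3$ whose Hilbert squares $M$ and $M'$ are derived equivalent. Then $A\cong A'$.
\end{proposition}

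\begin{proof}
We use the notation of Subsection \ref{sub:support}. Since $K_{M'}\equiv\frac{n-2}{2}E'$, every curve of negative canonical degree lies in $E'$. For the same reason, a connected null subset of $M'$ is either contained in $E'$ or disjoint from it.

Let $m\in E$, and choose a curve $C\subset Z$ mapping onto a line through $m$ in a fibre of $E\to A$. Then $q^*K_{M'}\cdot C<0$, so $q(C)\subset E'$. Thus the connected null set $q(p^{-1}(m))$ meets $E'$, and is contained in it. By symmetry,
\begin{equation}\label{eq:EE}
p^{-1}(E)=q^{-1}(E')\,.
\end{equation}

Put $Q:=A/{\pm1}$ and $Q':=A'/{\pm1}$. The difference of the two points defines a morphism $M\to Q$ with connected fibres, whose fibre over $0$ is $E$. The same holds for $M'\to Q'$. Let $\overline Z\subset Q\times Q'$ be the image of $Z$. Both projections of $\overline Z$ are surjective with connected fibres. By \eqref{eq:EE}, their fibres over $0$ consist of the single point $(0,0)$. So both projections are finite and bijective over a Zariski neighbourhood of $0$. It follows that $Q$ and $Q'$ are birational.

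For $n\ge3$, the varieties $Q$ and $Q'$ are terminal with numerically trivial canonical class. Hence they are isomorphic in codimension one \cite[Cor.~3.54]{KM}. So their smooth loci have isomorphic open subsets with complements of codimension at least two. The fundamental group of these subsets is $\IZ^{2n}\rtimes\{\pm1\}$, in which $\IZ^{2n}$ is the subgroup generated by the elements of infinite order. The isomorphism therefore lifts to the corresponding double covers. Thus $A$ and $A'$ are birational, hence isomorphic.
\end{proof}

\begin{corollary}\label{cor:ploog}
In every dimension $n\ge3$, there are derived equivalent smooth projective varieties whose Hilbert squares are not derived equivalent.
\end{corollary}

\begin{proof}
Let $A$ be an abelian variety whose N\'eron--Severi group is generated by a polarisation of type $(1,\dots,1,2)$. The N\'eron--Severi group of its dual is generated by a polarisation of type $(1,2,\dots,2)$. So the two varieties are not isomorphic, while they are derived equivalent by \cite{Muk}.
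\end{proof}

\subsection{Non-isomorphic varieties with derived equivalent Hilbert squares}
The following examples are isotrivial elliptic fibrations. The equivalence is of the kind familiar from relative Jacobians \cite{Bri1}.

Let $S=S_1\times\dots\times S_{n-1}$ be a product of smooth curves of pairwise different genera at least $3$, all without non-trivial automorphisms. Then $\Aut(S)$ is trivial. Choose connected \'etale cyclic covers $W_5\to S_1$ of degree $5$ and $W_3\to S_2\times\dots\times S_{n-1}$ of degree $3$. Then $\wS:=W_5\times W_3\to S$ is a Galois cover whose group $G$ is cyclic of order $15$. Let $J$ be a very general elliptic curve, so that $\Aut(J,0)=\{\pm1\}$ and every morphism $\wS\to J$ is constant. For an injective homomorphism $\chi\colon G\to J$, we set
\[
X_\chi:=(J\times\wS)/G\,,\qquad g\cdot(u,w)=(u+\chi(g),gw)\,.
\]
This is a smooth projective $n$-fold. Its canonical bundle is the pullback of the ample bundle $\omega_S$, so it is nef.

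\begin{theorem}\label{thm:example}
The varieties $X_\chi$ and $X_{19\chi}$ are not isomorphic, but $\Db(X_\chi^{[2]})\cong\Db(X_{19\chi}^{[2]})$.
\end{theorem}

The relevant properties of the number $19$ are $19\equiv1\bmod 3$, $19\equiv-1\bmod5$ and $19^2\equiv1\bmod 60$. Put $\Lambda:=J[2]\times G$, and define an embedding $\iota\colon\Lambda\to J$ by $\iota(t,g):=t+\chi(g)$.

\begin{lemma}\label{lem:F}
There is a smooth projective variety $F$ with an action of $\Lambda$ such that $X_\chi^{[2]}$ and $X_{19\chi}^{[2]}$ are the quotients of $J\times F$ by the diagonal actions of $\Lambda$, where $\Lambda$ translates $J$ through $\iota$ and through $19\iota$, respectively.
\end{lemma}

\begin{proof}
Consider the \'etale cover
\[
J\times J\times\wS\times\wS\to X_\chi\times X_\chi\,,\qquad(u,v,w,w')\mapsto\bigl([u+v,w],[u-v,w']\bigr)\,.
\]
Since $|G|$ is odd, it is Galois with group $J[2]\times G\times G$, where $(t,g,k)$ acts by
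\[
(u,v,w,w')\mapsto\bigl(u+t+\chi(g),\;v+t+\chi(k),\;gkw,\;gk^{-1}w'\bigr)\,.
\]
Let $N_\chi$ be the quotient of $J\times\wS\times\wS$, with coordinates $(v,w,w')$, by the last factor $G$. Then $X_\chi\times X_\chi=(J\times N_\chi)/\Lambda$. The exchange of the two factors is induced by the identity of $J$ and the involution $\sigma(v,w,w')=(-v,w',w)$ of $N_\chi$, which commutes with $\Lambda$. As $\Lambda$ acts freely on $J$, the preimage of the diagonal in $J\times N_\chi$ is the product of $J$ with the fixed locus of $\sigma$. Let $F_\chi$ be the quotient by $\sigma$ of the blow-up of $N_\chi$ along this fixed locus. Then $F_\chi$ is smooth and $X_\chi^{[2]}=(J\times F_\chi)/\Lambda$.

Let $\theta$ be the involution of $J\times\wS\times\wS$ which exchanges the two factors $W_5$ and fixes all other coordinates. It commutes with $\sigma$ and with $\Lambda$. It conjugates the automorphism $(k,k^{-1})$ of $\wS\times\wS$ into $(k^{19},k^{-19})$, and we have $\chi(k)=19\chi(k^{19})$. Hence $\theta$ induces $\Lambda$-equivariant isomorphisms $N_\chi\cong N_{19\chi}$ and $F_\chi\cong F_{19\chi}$. Finally, $t+19\chi(g)=19\iota(t,g)$ for all $(t,g)\in\Lambda$.
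\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
An isomorphism $X_\chi\to X_{19\chi}$ is compatible with the maps to the canonical model $S$, which has no non-trivial automorphisms. By base change, it gives a $G$-equivariant automorphism of $J\times\wS$ over $\wS$. By the choice of $J$, this has the form $(u,w)\mapsto(\pm u+u_0,w)$. So $19\chi=\pm\chi$, which is false because $15$ divides neither $18$ nor $20$.

For the equivalence, identify $J$ with its dual. For $z=(u,u')\in J\times J$, let $\tau_z$ be the autoequivalence of $\Db(J)$ given by translating by $u$ and tensoring with the line bundle of degree zero corresponding to $u'$. By \cite{Orl}, for every $\gamma\in\mathrm{SL}_2(\IZ)$ there is an autoequivalence $\Psi$, whose kernel is a sheaf $\cU$ on $J\times J$, such that $\Psi\tau_z\Psi^{-1}\cong\tau_{\gamma z}$ for all $z$. We choose $\gamma\equiv19\cdot\mathrm{id}\bmod60$. By the uniqueness of kernels, the simple sheaf $\cU$ is then invariant under translation by $(u,19u)$ for every $u\in J[60]$.

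The obstruction to linearising $\cU$ is a class in $H^2(J[60],\IC^*)$, that is, an alternating pairing $e$ on $J[60]$. Its restriction to $J[2]$ is trivial, because $e(2u,2u')=e(u,u')^4=1$ for $u,u'\in J[4]$. Since $\chi(G)$ is cyclic of odd order, $e$ is trivial on all of $\iota(\Lambda)$. Hence $\cU$ admits a $\Lambda$-linearisation.

Consequently, $\cU\boxtimes\cO_{\Delta_F}$ is the kernel of an autoequivalence of $\Db(J\times F)$, and it is linearised for the action of $\Lambda$ which is the first action of Lemma \ref{lem:F} on the source and the second one on the target. Such a kernel induces an equivalence between the two equivariant derived categories \cite[Sect.~1]{Plo}. Both actions are free, so these categories are $\Db(X_\chi^{[2]})$ and $\Db(X_{19\chi}^{[2]})$.
\end{proof}

\end{document}
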